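\documentclass[aps,pra,twocolumn,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{bm}
\newcommand{\mbf}{\mathbf}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ev}{\bm{\mathcal E}}
\newcommand{\um}{\mu\mathrm{m}}
\newcommand{\us}{\mu\mathrm{s}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Microsecond atom-ion quantum gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-qubit gate between a trapped ion and a neutral atom in which the particles never collide. A spin-dependent force splits the wave packet of the ion. Two simultaneous hyperbolic-secant pulses then take the atomic qubit states through a Rydberg level whose Stark shift depends on where the ion is. We give the pulse parameters in closed form. They make the gate insensitive to the atom-ion distance in first order, and we prove that no drive of the atom with this property spends less time in the Rydberg level.

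We then derive an analytic error bound for the three-dimensional dynamics, including micromotion, the nonlinearity of the interaction, photon recoil and Rydberg decay. For a $^{135}$Ba$^+$ ion and a $^{87}$Rb atom with ideal control fields we obtain a phase gate lasting $2\,\us$, with a process infidelity below $3.7\times10^{-4}$. It is 170 times faster than the collisional gate of Doerk, Idziaszek and Calarco, its error in their fidelity measure is at least six times smaller, and it does not depend on the scattering lengths.
\end{abstract}

\maketitle

\section{Introduction}

Trapped ions and neutral atoms are two of the most advanced carriers of quantum information. Ions offer very accurate logic in small registers, while atoms can be arranged in large arrays and moved with optical tweezers. The two kinds of traps can be operated together \cite{Tomza}, and atoms have been suggested as messengers between ion registers \cite{Kotochigova}. Any processor of this type needs a fast and accurate gate between one atom and one ion.

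Doerk, Idziaszek and Calarco \cite{Doerk} proposed such a gate, based on a controlled collision. For $^{135}$Ba$^+$ and $^{87}$Rb they found an error of $10^{-3}$ at a gate time of $346\,\us$. Their calculation assumes nearly equal singlet and triplet scattering lengths, equal trap frequencies and a static ion trap. It was later shown that micromotion is not negligible at the distances involved and has to be bypassed \cite{Nguyen}.

Collisions can be avoided by using the large polarizability of Rydberg states, which allows a single ion to shift an atomic line over many micrometers \cite{Engel}. Secker \emph{et al.} \cite{Secker} designed a gate with a Rydberg-dressed atom that tolerates micromotion. It takes about $1$~ms and has an error of a few times $10^{-3}$. The phonon-blockade gate of Mudli and Deb \cite{Mudli} takes $5$--$10\,\us$ and reaches a fidelity of about $0.9$ at a Rabi frequency of $2\pi\times1$~GHz. Hasson \emph{et al.} \cite{Hasson} let a Rydberg atom control a gate between two ions on a time scale of $100\,\us$. Exciting both particles to Rydberg states has been suggested as a faster route, without an error analysis \cite{Kotochigova}. To our knowledge no atom-ion gate has been shown to combine a duration of microseconds with an error below $10^{-3}$.

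Here we construct such a gate. The ion is displaced to one of two positions, depending on its qubit, and the atom senses this position during a few nanoseconds in a Rydberg level. The difficulty is that the same Stark shift also senses the quantum fluctuations of the distance, and so entangles the qubits with the motion. We remove this effect in first order by driving the two atomic qubit states at the same time, with pulses of different width.

Several ingredients are known. Spin-dependent displacements underlie the ion gates of Refs.~\cite{CiracZoller,GarciaRipoll}. A hyperbolic-secant $2\pi$ pulse returns the population at any detuning \cite{RosenZener,McCallHahn}, which has been used for phase gates in solid-state qubits \cite{Economou,Barron}. Canceling detuning errors by exposing both qubit states to them is an established idea for rare-earth ions \cite{Roos,Tordrup} and for pairs of Rydberg atoms \cite{Fromonteil,Bataille,Jia}. Lower bounds on the time spent in interacting excited states were derived in Refs.~\cite{Wesenberg,Doultsinos}. What we add is the atom-ion scheme with its closed-form pair of pulses, the proof that this pair is optimal, and a nonperturbative bound on the error caused by the motion.

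The main result, Eq.~\eqref{Eq:result}, is an inequality for the model defined below and involves no numerical simulation. Like the calculation of Ref.~\cite{Doerk}, it assumes ideal control fields and no trap noise. The price of the scheme is a coherent displacement of the ion by $\pm300$~nm and a peak Rabi frequency near $2\pi\times100$~MHz. We discuss these demands separately.

Section~\ref{Sec:setup} defines the model. In Sec.~\ref{Sec:frozen} we solve it for particles at rest, choose the pulses and prove their optimality. Section~\ref{Sec:dynamics} bounds the effect of the motion. In Sec.~\ref{Sec:gate} we evaluate the gate fidelity for Ba$^+$ and Rb, and Sec.~\ref{Sec:outlook} concludes.

\section{Basic setup and model}
\label{Sec:setup}

The ion is held at the origin of a linear Paul trap. The atom is prepared on the trap axis at $d\,\mbf e_z$. Without interaction the motion is governed by
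\begin{equation}
\label{Eq:H0}
\begin{split}
H_0(t)={}&\frac{\mbf p_i^2}{2m_i}+\frac{\mbf p_a^2}{2m_a}+U_a(\mbf r_a,t)\\
&+\frac{m_i\omega^2}{2}\left[z_i^2-\chi_x(t)x_i^2-\chi_y(t)y_i^2\right],
\end{split}
\end{equation}
where $i$ and $a$ refer to ion and atom. The functions $\chi_{x,y}=\frac12\pm\chi\cos(\Omega t+\theta_{\rm rf})$ contain the radio-frequency (rf) drive, with an arbitrary phase $\theta_{\rm rf}$. We make no secular approximation. As is usual in Rydberg gates, the harmonic optical potential $U_a$ is switched off during the laser pulses, which occupy the interval $|t|\le t_c$.

\subsection{Atom-ion interaction}

The atom feels the field of the ion and that of the trap. With $K=e/4\pi\epsilon_0$ and $\mbf r=\mbf r_a-\mbf r_i$, the total field is $K\Ev$, where
\begin{equation}
\label{Eq:field}
\Ev=\frac{\mbf r}{r^3}+\mbf G,\qquad
\mbf G=g\,(\chi_xx_a,\ \chi_yy_a,\ -z_a),
\end{equation}
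and $g=m_i\omega^2/eK$. A Rydberg $S$ level of polarizability $\alpha$ is lowered by
\begin{equation}
\label{Eq:V}
\hbar V=\tfrac12\alpha K^2|\Ev|^2 .
\end{equation}
For $g=0$ this is the polarization potential $C_4/r^4$. The corresponding shift of the ground state is about $1$~Hz at our distances and is the same for both atomic qubit states, so we omit it. Equation~\eqref{Eq:V} fails at short range, and we regularize it far in the tails of the wave packets (Sec.~\ref{Sec:param}).

\subsection{State-dependent displacement of the ion}

We label the qubit states of the ion by $s=\pm1$. The gate lasts half an axial period, $t_g=\pi/\omega$. At $t=\mp t_g/2$ the ion receives the spin-dependent kick $\exp(is\,m_i\omega b\,z_i/\hbar)$. In between, its wave packet follows the path $z_i=sb\cos\omega t$ and has a turning point at $t=0$. Half a period of harmonic motion reverses $z_i$, so in the absence of the atom the two kicks cancel exactly, for every motional state. The kicks may be replaced by any uniform force proportional to $s$ that produces the same path for $|t|\le t_c$ and returns the ion to rest at the origin.

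The deviations from the classical paths are
\begin{equation}
\mbf u=\mbf r_a-d\,\mbf e_z,\qquad
\mbf w=\mbf r-(d-sb\cos\omega t)\,\mbf e_z .
\end{equation}
We write $V_s$ and $F_s$ for the values of $V$ and $-\partial V/\partial w_z$ at $\mbf u=\mbf w=0$, $t=0$. The pulses will depend on the interaction only through $V_\pm$ and the ratio of the forces. We define
\begin{equation}
\delta=V_+-V_-,\quad
\lambda=\sqrt{\frac{F_+}{F_-}},\quad
\ell=\frac{\delta}{2\sqrt{F_+F_-}} .
\end{equation}
For $b\ll d$ one has $\lambda\to1$ and $\ell\to b$.

\subsection{Laser coupling}

Each atomic qubit state $|j\rangle$, $j=0,1$, is coupled by its own laser tone to its own hyperfine component of the Rydberg level. Tone $j$ lies a frequency $\nu_j$ below the field-free resonance and has the Rabi frequency $2\Gamma_j\sech\Gamma_jt$. The four channels $A=(s,j)$ are therefore uncoupled, and we drop the index $j$ when only one is considered.

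Each channel has a ground-state and a Rydberg component. After removing the optical phase $e^{i\mbf k\cdot\mbf r_a}$ from the latter, the wave function obeys
\begin{gather}
\label{Eq:Schr}
i\partial_t\Psi=\left[\frac{H_0}{\hbar}+\mathsf h+\Big(D-\frac{i}{2\tau}\Big)\Pi\right]\Psi,\\
\mathsf h=\begin{pmatrix}0&\Gamma S\\ \Gamma S&\nu-V\end{pmatrix},\qquad S=\sech\Gamma t .
\end{gather}
Here $\Pi$ projects on the Rydberg component and $\tau$ is its lifetime. The operator $D=\mbf k\cdot\mbf v_a+\hbar k^2/2m_a$, with $\mbf v_n=\mbf p_n/m_n$, contains the Doppler and recoil shifts. Every decay event is counted as a failure of the gate.

\section{Exact solution for particles at rest}
\label{Sec:frozen}

\subsection{Single pulse}

We first treat $V$ as a number and ignore motion and decay. With $\zeta=\nu+i\Gamma$, the equation $i\dot c=\mathsf hc$ has the well-known solution \cite{RosenZener,McCallHahn}
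\begin{equation}
\label{Eq:soliton}
c(t)=\frac1{V-\zeta^*}\begin{pmatrix}V-\nu-i\Gamma\tanh\Gamma t\\ \Gamma S\end{pmatrix},
\end{equation}
as substitution shows. The atom starts in the ground state and returns to it for every $V$, with the phase
\begin{equation}
\label{Eq:phase}
\varphi(V)=2\arg(V-\zeta)\in(-2\pi,0).
\end{equation}
The time it spends in the Rydberg level is
\begin{equation}
\label{Eq:dwell}
T=\int|\Pi c|^2\,\ud t=\frac{2\Gamma}{|V-\zeta|^2}=\frac{\ud\varphi}{\ud V}.
\end{equation}

\subsection{Choice of the two pulses}

Let $\varphi_{sj}=\varphi_j(V_s)$. A controlled-phase gate requires
\begin{equation}
\label{Eq:gatephase}
\phi=\varphi_{+0}-\varphi_{-0}-\varphi_{+1}+\varphi_{-1}=\pi .
\end{equation}
By Eq.~\eqref{Eq:dwell}, a small displacement $w_z$ changes $\varphi_{sj}$ by $-F_sT_{sj}w_z$. This is harmless if $F_sT_{sj}$ is the same in all four channels.

Both requirements are met if we determine $\zeta_j$ from
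\begin{equation}
\label{Eq:zeta}
\frac{V_+-\zeta_j}{V_--\zeta_j}=\lambda e^{i\beta_j},\qquad
\beta_0=\frac{3\pi}4,\quad\beta_1=\frac\pi4 .
\end{equation}
The solution is $\zeta_j=V_-+\delta/(1-\lambda e^{i\beta_j})$, or
\begin{equation}
\label{Eq:pulses}
\begin{split}
\Gamma_{0,1}&=\frac{\delta}{\sqrt2\,(\lambda+\lambda^{-1})\pm2},\\
\nu_{0,1}&=V_-+\Gamma_{0,1}\big(\sqrt2/\lambda\pm1\big).
\end{split}
\end{equation}
Indeed, Eqs.~\eqref{Eq:phase} and \eqref{Eq:zeta} give $\varphi_{+j}-\varphi_{-j}=2\beta_j$, hence $\phi=\pi$. Equation~\eqref{Eq:dwell} gives $T_{sj}=2\lambda^{-s}\sin\beta_j/\delta$. Since $\sin\beta_0=\sin\beta_1$,
\begin{equation}
\label{Eq:T}
T_{sj}=\frac{\sqrt2\,\lambda^{-s}}{\delta},\qquad
F_sT_{sj}=\frac1{\sqrt2\,\ell}\equiv\kappa .
\end{equation}
All channels thus exchange the same momentum $\hbar\kappa$ between atom and ion. Because $T_{s0}=T_{s1}$, the gate phase $\phi$ is also stationary under independent changes of $V_+$ and $V_-$, such as those caused by a stray field or a common laser detuning.

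For later use we introduce the variable
\begin{equation}
\label{Eq:q}
q=\frac{\lambda(V-V_-)+(V-V_+)}{\lambda(V-V_-)-(V-V_+)} .
\end{equation}
At the two turning points $q=s$ and $\partial q/\partial w_z=-1/\ell$. This real M\"obius map sends $\zeta_j$ to $i\gamma_j$, where $\gamma_j=\cot(\beta_j/2)$, that is, $\gamma_{0,1}=\sqrt2\mp1$. Hence $e^{i\varphi}$ equals $(q-i\gamma)/(q+i\gamma)$ up to a constant factor, and
\begin{equation}
\label{Eq:J}
\frac{\ud\varphi}{\ud q}=\frac{J(q)}{\sqrt2},\qquad
J(q)=\frac{1+\gamma^2}{q^2+\gamma^2}.
\end{equation}

\subsection{Minimal time in the Rydberg level}
\label{Sec:optimal}

We now show that no other drive can improve on Eq.~\eqref{Eq:T}. Let the ion rest at one of the two positions. Let the atom have any finite number of levels and the Hamiltonian $H_d(t)-\hbar V_s\Pi$. The drive $H_d$ is arbitrary but independent of $s$, so it may include composite pulses and echoes, and $\Pi$ projects on the levels that carry the Stark shift. Call the propagators $U_s(t)$.

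If the outcome is a controlled-phase gate up to single-qubit operations, then at the final time $U_+^\dagger U_-$ has two eigenvectors $|j\rangle$ in the qubit space, with eigenvalues $(-1)^je^{i\theta}$. Define $T_{sj}=\int\|\Pi U_s|j\rangle\|^2\ud t$. We integrate
\begin{equation}
\partial_t(U_+^\dagger U_-)=-i\delta\,U_+^\dagger\Pi U_-
\end{equation}
and apply the Cauchy-Schwarz inequality, which gives $|(-1)^je^{i\theta}-1|^2\le\delta^2T_{+j}T_{-j}$. The left-hand sides add up to 4, so
\begin{equation}
\label{Eq:sumrule}
T_{+0}T_{-0}+T_{+1}T_{-1}\ge4/\delta^2 .
\end{equation}

First-order perturbation theory gives $\langle j|U_s^\dagger\,\partial U_s/\partial w_z|j\rangle=-iF_sT_{sj}$. Suppose that to first order a displacement changes the gate only by a global phase. Then $F_sT_{sj}$ has a common value $\kappa'$, and Eq.~\eqref{Eq:sumrule} becomes $\kappa'^2\ge2F_+F_-/\delta^2=\kappa^2$. Therefore
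\begin{equation}
\label{Eq:lower}
T_{sj}\ge\sqrt2\,\lambda^{-s}/\delta
\end{equation}
in every channel. The pulses \eqref{Eq:pulses} attain all four bounds at once. Among distance-insensitive gates of this class they have the smallest decay probability, to first order in $1/\tau$.

\section{Atom-ion dynamics}
\label{Sec:dynamics}

We return to the full equation \eqref{Eq:Schr}, in which $V$ depends on six coordinates and on time. Our method is to construct a trial wave function that performs the gate and to bound its distance from the true solution. A mixed motional state is represented by a purification, whose additional coordinates are spectators.

\subsection{Trial wave function}

Let $\Theta=\frac12(1+\tanh\Gamma t)$ and $\bar\Theta=1-\Theta$, so that $\Theta\bar\Theta=S^2/4$. The vectors $e_1=(\sqrt{\bar\Theta},-i\sqrt\Theta)$ and $e_2=(\sqrt\Theta,i\sqrt{\bar\Theta})$ are orthonormal. In terms of them Eq.~\eqref{Eq:soliton} reads $c=\sqrt{\bar\Theta}\,e_1+\sqrt\Theta\,e^{i\varphi}e_2$. We remove the phase accumulated so far and define
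\begin{equation}
\label{Eq:N}
N(t,\varphi)=e^{-i\Theta\varphi}c
=\sqrt{\bar\Theta}\,e^{-i\Theta\varphi}e_1+\sqrt\Theta\,e^{i\bar\Theta\varphi}e_2 .
\end{equation}
At fixed $\varphi$ this unit vector obeys $i\partial_tN=(\mathsf h+\dot\Theta\varphi)N$. Its derivatives with respect to $\varphi$, denoted by primes, have $|N'|^2=\Theta\bar\Theta$ and $|N''|^2=\Theta\bar\Theta(\Theta^3+\bar\Theta^3)$. Thus
\begin{equation}
\label{Eq:Nbounds}
|N''|\le|N'|=\frac S2,\qquad|\Pi N|=S\,\Big|\sin\frac\varphi2\Big| .
\end{equation}

The removed phase, linearized in $w_z$, is assigned to a scalar motional state $\psi$. It coincides with the true motional state at $t=-t_c$ and evolves according to
\begin{equation}
\label{Eq:psi}
i\partial_t\psi=\left[H_0/\hbar-\dot\Theta\,(\varphi_A-\kappa w_z)\right]\psi .
\end{equation}
This Hamiltonian is quadratic, so a Gaussian state stays Gaussian. The trial function is
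\begin{equation}
\Phi=N(t,f)\,\psi,\qquad f=\varphi\big(V(\mbf r_i,\mbf r_a,t)\big).
\end{equation}

\subsection{Distance from the exact solution}

We insert $\Phi$ into Eq.~\eqref{Eq:Schr}. The terms containing $\mathsf h$ cancel, and the left side minus the right side is
\begin{equation}
\begin{split}
\mathcal R={}&\dot\Theta\,(f-\varphi_A+\kappa w_z)N\psi+iN'\dot f\psi\\
&+\sum_{n=i,a}\frac{\hbar}{2m_n}\left(N'\nabla_n^2f+N''|\nabla_nf|^2\right)\psi\\
&-\Big(D-\frac i{2\tau}\Big)\Pi N\psi ,
\end{split}
\end{equation}
where $\dot f\equiv\partial_tf+\sum_n(\nabla_nf)\cdot\mbf v_n$. The propagator of Eq.~\eqref{Eq:Schr} does not increase the norm. By Duhamel's formula, $\|\Psi-\Phi\|$ therefore grows during the pulses by at most $\int\|\mathcal R\|\,\ud t$. With Eq.~\eqref{Eq:Nbounds} and $\int S\,\ud t\le\pi/\Gamma$, this integral is bounded by the sum of
\begin{align}
\eta_{\rm ph}&=\int\!\ud t\,\dot\Theta\,\|(f-\varphi_A+\kappa w_z)\psi\|,\label{Eq:etaph}\\
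\eta_{\rm kin}&=\int\!\ud t\,\frac S2\Big[\|\dot f\psi\|\nonumber\\
&\quad+\sum_n\frac\hbar{2m_n}\big\|\big(|\nabla_n^2f|+|\nabla_nf|^2\big)\psi\big\|\Big],\label{Eq:etakin}\\
\eta_{\rm rec}&=\int\!\ud t\,S\Big[\big\|\sin\tfrac f2\,D\psi\big\|
+\frac{\hbar k}{2m_a}\big\||\nabla_af|\psi\big\|\Big],\label{Eq:etarec}\\
\eta_{\rm dec}&=\frac{\pi}{2\Gamma\tau}.\label{Eq:etadec}
\end{align}

It remains to treat the ends of the pulses, for which we assume $\Gamma t_c\ge3$. Comparing Eq.~\eqref{Eq:N} with $(1,0)=\sqrt{\bar\Theta}\,e_1+\sqrt\Theta\,e_2$ and using $|f|<2\pi$, we find $|N-(1,0)|\le3e^{-\Gamma t_c}$ at $t=\pm t_c$.

We solve Eq.~\eqref{Eq:psi} in the interaction picture of $H_0$, referred to $t=0$. The commutators of $w_z(t)$ at different times are numbers that do not depend on $s$. The evolution operator is therefore exactly
\begin{equation}
e^{i\vartheta_j}e^{i\varphi_A\tanh\Gamma t_c}e^{-i\kappa W},\qquad
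W=\int\!\ud t\,\dot\Theta\,w_z(t),
\end{equation}
with a phase $\vartheta_j$ that depends only on the atomic qubit. Replacing $\tanh\Gamma t_c$ by 1 costs at most $4\pi e^{-2\Gamma t_c}\le e^{-\Gamma t_c}$. Since $\dot\Theta$ is even in $t$, the velocities drop out of $W$:
\begin{equation}
W=w_z\tanh\Gamma t_c+(u_z-w_z)\int\!\ud t\,\dot\Theta\,(1-\cos\omega t).
\end{equation}
The last integral is at most $\pi^2\omega^2/24\Gamma^2$. We can thus replace $W$ by $w_z=w_z(0)$. If $\sigma$ and $\sigma_a$ bound the root-mean-square (rms) values of $w_z$ and $u_z$, all these end effects together contribute at most
\begin{equation}
\label{Eq:etaend}
\eta_{\rm end}=7e^{-\Gamma t_c}+2\kappa\sigma e^{-2\Gamma t_c}
+\kappa(\sigma+\sigma_a)\frac{\pi^2\omega^2}{24\Gamma^2}.
\end{equation}

Finally, the second kick undoes the first. For an initial motional state $\psi_{\rm in}$, the final state in channel $A$ satisfies
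\begin{gather}
\label{Eq:main}
\big\|\Psi_A-e^{i(\varphi_A+\vartheta_j)}M\psi_{\rm in}\big\|\le\eta_A,\\
\eta_A=\eta_{\rm ph}+\eta_{\rm kin}+\eta_{\rm rec}+\eta_{\rm dec}+\eta_{\rm end}.\nonumber
\end{gather}
The unitary $M$ is the evolution under $H_0$, interrupted at $t=0$ by $e^{-i\kappa(z_a-z_i-d)}$. It is the same in all four channels and so carries no information about the qubits.

\section{Quantum gate}
\label{Sec:gate}

\subsection{Gate fidelity}

The phases $\vartheta_j$ cancel in Eq.~\eqref{Eq:gatephase}. The target in Eq.~\eqref{Eq:main} is therefore a controlled-phase gate with $\phi=\pi$, up to fixed single-qubit phases.

Let $p_A=\tau^{-1}\int\|\Pi\Psi\|^2\ud t$ be the norm lost by decay during the pulses. We have $\|\Pi\Psi\|\le\|\Pi\Phi\|+\eta_A$ and $|\sin\frac f2|\le|\sin\frac{\varphi_A}2|+\frac12|f-\varphi_A|$. The triangle inequality then gives
\begin{equation}
\label{Eq:loss}
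\sqrt{\tau p_A}\le\sqrt{T_A}+\frac{\max_t\|(f-\varphi_A)\psi\|}{\sqrt{2\Gamma}}+\eta_A\sqrt{2t_c}.
\end{equation}
Let $O_A$ be the overlap of $\Psi_A$ with its target, which no longer changes after $t_c$. Expanding the squared distance at $t_c$ yields $2\,{\rm Re}\,O_A\ge2-p_A-\eta_A^2$.

The process fidelity $\mathcal F$ is the fidelity of the output when the two qubits start maximally entangled with a reference and the motion is traced out. It is a lower bound on the average gate fidelity. Discarding the decay events and projecting the motion on $M\psi_{\rm in}$ can only reduce it. Hence $\mathcal F\ge|\frac14\sum_AO_A|^2$, and
\begin{equation}
\label{Eq:F}
1-\mathcal F\le\frac14\sum_A\big(\eta_A^2+p_A\big).
\end{equation}
Reference~\cite{Doerk} uses instead $F_{\rm gate}=\min_A\frac12(1+{\rm Re}\,O_A)$, with the trap ground state as the common final motional state. In our scheme that role is played by $M\psi_{\rm in}$, and
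\begin{equation}
\label{Eq:FD}
1-F_{\rm gate}\le\frac14\max_A\big(\eta_A^2+p_A\big).
\end{equation}

\subsection{Qubit states and parameters}
\label{Sec:param}

We take the species and the hyperfine qubits of Ref.~\cite{Doerk}, at zero magnetic field. The $^{87}$Rb states $|1,1\rangle$ and $|2,2\rangle$ are coupled to the same hyperfine components of $40S_{1/2}$ by counterpropagating beams at 780 and 480~nm, so that $k<5.1\,\um^{-1}$. For this level we use $\alpha/h=10.6$~MHz/(V/cm)$^2$ \cite{OSullivan} and the room-temperature lifetime $\tau=36\,\us$ \cite{Beterov}.

For the ion trap we choose $g=2.4\times10^{-3}\,\um^{-3}$. For $^{135}$Ba$^+$ this means $\omega=2\pi\times250$~kHz and $t_g=2\,\us$. With $\Omega=10\,\omega$ and $\chi=17.5$ the radial secular frequency is close to $\omega$. We set $d=2\,\um$, $b=0.3\,\um$ and $t_c=0.1\,\us$. The field at the atom is then $4.9$ or $2.7$~V/cm, below the value of roughly $7$~V/cm at which $40S$ meets the neighboring manifold. Table~\ref{Tab:param} lists the resulting parameters.

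\begin{table}
\begin{ruledtabular}
\begin{tabular}{llll}
$V_+/2\pi$ & 127.95 MHz & $V_-/2\pi$ & 37.30 MHz\\
$\lambda$ & 2.1417 & $\ell$ & $0.318\,\um$\\
$\Gamma_0/2\pi$ & 15.93 MHz & $\Gamma_1/2\pi$ & 53.67 MHz\\
$\nu_0/2\pi$ & 63.76 MHz & $\nu_1/2\pi$ & 19.07 MHz\\
$T_{+j}$ & 1.16 ns & $T_{-j}$ & 5.32 ns\\
\end{tabular}
\end{ruledtabular}
\caption{\label{Tab:param}Stark shifts, pulse parameters and Rydberg times for $^{135}$Ba$^+$ and $^{87}$Rb. The peak Rabi frequencies are $2\Gamma_j$.}
\end{table}

The initial motional state may be any centered Gaussian state, pure or mixed, that factorizes in the three directions. We require that for $|t|\le t_c$ the rms values in the state $\psi$ do not exceed
\begin{equation}
\label{Eq:widths}
\begin{aligned}
w_{x,y,z}&:\ \sigma=22\text{ nm},&\quad u_{x,y,z}&:\ \sigma_a=16\text{ nm},\\
\dot w_z&:\ 35\text{ mm/s},&\dot u_{x,y,z}&:\ 28\text{ mm/s},\\
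\dot w_{x,y}&:\ 60\text{ mm/s}.
\end{aligned}
\end{equation}
For an atom released at $-t_c$ from an isotropic trap of $2\pi\times300$~kHz, the frequency used in Ref.~\cite{Hasson}, this admits the ground states and thermal occupations up to about $0.05$ per mode. The limits leave room for micromotion and for the momentum $\hbar\kappa$, which shifts the mean position by less than $1$~nm and the mean velocity by less than $3$~mm/s.

From here on lengths are in $\um$ and times in $\us$. We regularize Eq.~\eqref{Eq:V} by replacing each component $x$ of $\mbf w$ and $\mbf u$ by $\Lambda(x)$. Here $\Lambda(x)=x$ for $|x|\le0.14$, and $\Lambda'$ falls linearly to zero at $|x|=0.18$ and vanishes beyond. Thus $|\Lambda(x)|\le\min(|x|,0.16)$. The replacement acts only beyond $6.3$ standard deviations, on a set of probability below $10^{-9}$.

\subsection{Evaluation of the error bound}

\subsubsection{The field near the turning points}

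The axial distance $Z=d-sb\cos\omega t+\Lambda(w_z)$ lies in $[1.53,1.87]$ for $s=+1$ and in $[2.13,2.47]$ for $s=-1$. Furthermore
\begin{equation}
\label{Eq:box}
\begin{gathered}
r\le2.481,\qquad|\chi_{x,y}|\le18,\qquad|\mbf G|\le0.0111,\\
r^4|\Ev|^2\ge(1-0.0111\,r^2)^2\ge0.868 .
\end{gathered}
\end{equation}
With our parameters Eq.~\eqref{Eq:q} reads
\begin{equation}
q=7.076\,P-4.324,\qquad P=\frac{|\Ev|^2}{|\Ev|^2+0.03831}.
\end{equation}
As a function of $L=\ln|\Ev|^2$ it has the derivative $q_L=7.076\,P(1-P)\le1.77$, and $|q_{LL}|\le q_L$.

For $\mbf u=0$ and $w_\perp=0$ we have $L=L_0(Z)=2\ln(Z^{-2}-gd)$ and write $q=Q(Z)$. Differentiation gives
\begin{equation}
\begin{gathered}
L_0'=-\frac4{Z(1-gdZ^2)},\qquad Q'=q_LL_0',\\
Q''=Q'L_0'\left(\tfrac54-2P-\tfrac34gdZ^2\right).
\end{gathered}
\end{equation}
On the two intervals the monotonic function $P$ lies in $[0.673,0.824]$ and $[0.397,0.549]$. The bracket is therefore negative on the first, with modulus below $0.411$, and positive on the second, where it is below $0.44$. It follows that $|Q'|$ is largest at $Z=1.87$ and $Z=2.13$, where it is below $3.39$. Since $|L_0'|$ is below $2.65$ and $1.92$, respectively, we obtain $|Q''|\le3.7$.

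The displacement $u_z$ changes $L$ by at most $0.031|u_z|$. For the transverse displacements we use
\begin{equation}
\label{Eq:E2}
|\Ev|^2=r^{-4}+2\,\mbf r\cdot\mbf G/r^3+|\mbf G|^2 .
\end{equation}
The first term decreases by at most $2w_\perp^2/Z^6$. The axial part of the second increases by at most $0.1w_\perp^2/Z^6$. The remaining changes are at most $36g\,u_\perp w_\perp/Z^3$ and $(18g\,u_\perp)^2$. The relative change of $|\Ev|^2$ is thus at most $0.88w_\perp^2+0.23u_\perp w_\perp+0.075u_\perp^2\le0.061$, and
\begin{equation}
\label{Eq:dL}
|L-L_0|\le0.031|u_z|+1.03w_\perp^2+0.2u_\perp^2\le0.068 .
\end{equation}
We combine these estimates with $b(1-\cos\omega t)\le0.371t^2$. The deviation $\xi=q-s$ then takes the form
\begin{equation}
\label{Eq:xi}
\begin{split}
\xi={}&-\Lambda(w_z)/\ell+\rho,\\
|\rho|\le{}&1.85w_z^2+0.055|u_z|\\
&+1.83w_\perp^2+0.36u_\perp^2+1.27t^2 .
\end{split}
\end{equation}

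We also need the derivatives of $q$. The gradient of the Coulomb field has operator norm $2/r^3$. Equation~\eqref{Eq:box} therefore gives $|\nabla_wL|\le4/(r^3|\Ev|)\le\min(2.69,\,1.042|L_0'|)$. By Eq.~\eqref{Eq:dL}, $q_L$ exceeds its value at $L_0$ by at most a factor $e^{0.068}$. This yields the first of the following bounds, and the others follow by differentiating Eq.~\eqref{Eq:E2}:
\begin{equation}
\label{Eq:grad}
\begin{gathered}
|\nabla_wq|\le3.8,\qquad|\partial q/\partial u_z|\le0.057,\\
|\partial q/\partial w_x|\le3.7|w_x|+0.44|u_x|,\\
|\partial q/\partial u_x|\le0.44|w_x|+0.29|u_x| ,
\end{gathered}
\end{equation}
and likewise for $y$. The rf drive contributes to $\partial_tq$ at most $\Omega|u_x|$ times the last bound, plus the same for $y$. The classical motion of the ion contributes at most $3.8\,b\omega^2|t|\le2.85|t|$.

For either particle, $n=i,a$, these estimates imply $|\nabla_nq|\le4$ and $|\nabla_nL|\le2.8$. The components of $\Ev$ are harmonic functions, so $\nabla_n^2L=2|\nabla_n\Ev|^2/|\Ev|^2-|\nabla_nL|^2$. The Frobenius norm obeys $|\nabla_n\Ev|\le\sqrt6/r^3+0.06\le2.05|\Ev|$. Hence $|\nabla_n^2L|\le8.5$ and $|\nabla_n^2q|\le30$. Where the regularization acts, $|\nabla_n^2q|$ stays below $10^3$, and this set adds less than $10^{-5}$ to $\eta_{\rm kin}$.

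\subsubsection{Gaussian averages}

Let $\|\cdot\|_p$ denote the $L^p$ norm with respect to the Gaussian density $|\psi|^2$. On a Gaussian wave function a velocity operator acts as multiplication by a complex affine function of the coordinates. All norms in Eqs.~\eqref{Eq:etaph}--\eqref{Eq:etarec} are therefore classical averages. We use $\|X\|_{2p}^{2p}\le(2p-1)!!\,\|X\|_2^{2p}$ for affine $X$, and $\|w_\perp^2\|_p\le2(p!)^{1/p}\sigma^2$, with the analogous bound for $u_\perp$.

Apart from the term $1.27t^2$, Eq.~\eqref{Eq:xi} gives
\begin{equation}
\label{Eq:norms}
\begin{aligned}
\|\rho\|_2&\le0.0052,&\|\xi\|_2&\le0.075,\\
\|\xi\|_4&\le0.100,&\|\xi\|_6&\le0.121 .
\end{aligned}
\end{equation}
With that term included, the three norms of $\xi$ stay below $0.088$, $0.113$ and $0.134$ for $|t|\le t_c$.

From Eq.~\eqref{Eq:J}, $|J-1|=|\xi|\,|q+s|/(q^2+\gamma^2)$. The last factor is at most $1/[2(\sqrt{1+\gamma^2}-1)]$, which is below $6.07$ for $j=0$ and below $0.31$ for $j=1$. In addition,
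\begin{equation}
\label{Eq:Jbound}
|J-1|\le1.71|\xi|+5\xi^2
\end{equation}
for both pulses. The only case that needs checking is $j=0$ with $0\le sq\le1$. For $s=1$ it amounts to $(6.71-5q)(q^2+\gamma_0^2)-1-q\ge0$, and this cubic is positive at $q=1$ and at its local minimum $q\approx0.171$. The case $s=-1$ follows by symmetry.

Integrating Eq.~\eqref{Eq:J} with these bounds we find
\begin{equation}
\Big|f-\varphi_A-\frac\xi{\sqrt2}\Big|\le
\begin{cases}0.605\,\xi^2+1.18|\xi|^3,&j=0,\\0.11\,\xi^2,&j=1.\end{cases}
\end{equation}
Moreover $\xi/\sqrt2+\kappa w_z=\rho/\sqrt2+\kappa[w_z-\Lambda(w_z)]$, where the last term has norm below $10^{-5}$. The norm in Eq.~\eqref{Eq:etaph} is thus at most $0.01183+1.2t^2$ for $j=0$ and $0.00479+1.2t^2$ for $j=1$. Together with $\int\dot\Theta\,t^2\ud t\le\pi^2/12\Gamma^2$, this gives the first row of Table~\ref{Tab:budget}.

For the kinetic term, Eq.~\eqref{Eq:Jbound} and H\"older's inequality give, for affine $X$ and $Y$,
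\begin{equation}
\|JX\|_2\le1.4\|X\|_2,\quad
\|JXY\|_2\le2.8\|X\|_2\|Y\|_2 .
\end{equation}
Equation~\eqref{Eq:J} also implies $|\varphi_{qq}|+\varphi_q^2\le(1+\sqrt2)\varphi_q/\gamma\le5.83\,\varphi_q$. Every term in Eq.~\eqref{Eq:etakin} is therefore bounded by $J/\sqrt2$ times a factor of degree at most two. With $\sum_n\hbar/2m_n=6.01\times10^{-4}$, the constant and linear factors have norms that add up to at most
\begin{multline}
3.8\times0.035+0.057\times0.028+2.85|t|\\
+6.01\times10^{-4}\,(30+5.83\times16)\le0.21+2.85|t| .
\end{multline}
For the bilinear factors from Eq.~\eqref{Eq:grad}, the products of norms add up to at most
\begin{multline}
2(3.7\sigma+0.44\sigma_a)\times0.06\\
+2(0.44\sigma+0.29\sigma_a)(0.028+\Omega\sigma_a)\le0.019 .
\end{multline}
The mean of $|t|$ with weight $S$ is below $1.17/\Gamma$, so
\begin{equation}
\eta_{\rm kin}\le\frac{\pi}{2\sqrt2\,\Gamma}
\left[1.4\Big(0.21+\frac{3.34}{\Gamma}\Big)+2.8\times0.019\right]+10^{-5}.
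\end{equation}

For the recoil term we have $\|D\psi\|\le0.153$, and the second term in the bracket of Eq.~\eqref{Eq:etarec} is below $0.0075$. For $j=1$ we use $|\sin(f/2)|\le1$. For $j=0$ we use $|\sin(\varphi_A/2)|=\Gamma_0/|V_s-\zeta_0|\le0.52$ and
\begin{equation}
\label{Eq:df}
|f-\varphi_A|\le(|\xi|+3.04\,\xi^2)/\sqrt2 ,
\end{equation}
which give $\|\sin(f/2)D\psi\|\le0.61\|D\psi\|$. Equation~\eqref{Eq:df} holds for both pulses and also yields $\|(f-\varphi_A)\psi\|\le0.09$, as needed in Eq.~\eqref{Eq:loss}.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $j=0$ & $j=1$\\ \hline
$\eta_{\rm ph}$ & 0.0120 & 0.0048\\
$\eta_{\rm kin}$ & 0.0044 & 0.0012\\
$\eta_{\rm rec}$ & 0.0032 & 0.0015\\
$\eta_{\rm dec}+\eta_{\rm end}$ & 0.0008 & 0.0002\\
$\eta_A$ & 0.0204 & 0.0077\\ \hline
$p_A$ for $s=+1$ & $0.7\times10^{-4}$ & $0.5\times10^{-4}$\\
$p_A$ for $s=-1$ & $2.2\times10^{-4}$ & $1.8\times10^{-4}$\\
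\end{tabular}
\end{ruledtabular}
\caption{\label{Tab:budget}Upper bounds on the error amplitudes, valid for both values of $s$, and on the decay probabilities.}
\end{table}

\subsubsection{Result}

Inserting Table~\ref{Tab:budget} into Eqs.~\eqref{Eq:F} and \eqref{Eq:FD}, we obtain
\begin{equation}
\label{Eq:result}
\begin{gathered}
t_g=2\,\us,\qquad1-\mathcal F\le3.7\times10^{-4},\\
1-F_{\rm gate}\le1.6\times10^{-4}.
\end{gathered}
\end{equation}
This holds for every rf phase and for all the motional states admitted in Sec.~\ref{Sec:param}. The corresponding values in Ref.~\cite{Doerk} are $346\,\us$ and $1-F_{\rm gate}=10^{-3}$.

The bound adds all error amplitudes linearly and is probably pessimistic. In leading order, decay contributes $\sum_AT_A/4\tau=9\times10^{-5}$ to $1-\mathcal F$, and the curvature of $\varphi(q)$ contributes $\frac9{16}(\sigma/\ell)^4=1.3\times10^{-5}$. This suggests a true error near $10^{-4}$, but that figure is only an estimate.

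\subsection{Effects outside the model}

The following effects are not covered by Eq.~\eqref{Eq:result}, and the numbers given for them are estimates.

Electric-field noise $E(t)$ dephases the two wave packets of the ion through the phase $(se/\hbar)\int E\,b\cos\omega t\,\ud t$. For white noise with heating rate $\dot{\bar n}$, the variance of this phase, and hence the error, is $\dot{\bar n}\,t_g\,m_i\omega b^2/\hbar=\dot{\bar n}\times6\times10^{-4}$~s. About one quantum per second has been measured for Ca$^+$ at similar frequencies in a large room-temperature trap \cite{Poulsen}. Scaled to the mass of Ba$^+$, this adds about $2\times10^{-4}$, so a quiet trap is essential. The same noise would deposit about $3\times10^{-3}$ quanta in the 30~kHz trap of Ref.~\cite{Doerk} during the collisional gate.

Each kick transfers about 85 photon momenta at 532~nm. Spin-dependent separations of a few hundred nanometers have been produced with trains of ultrafast pulses \cite{Johnson}, but with a fidelity far below that assumed here. We regard this as the most demanding element of the scheme.

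The peak Rabi frequency of $2\pi\times107$~MHz is a tenth of that assumed in Ref.~\cite{Mudli} and is below values reached with pulsed lasers \cite{Huber}. It is higher than in present neutral-atom processors. An intermediate level of width $\Gamma_e$ and detuning $\Delta_e$ causes scattering with a probability of order $\pi\Gamma_e/\Delta_e$, so an error of $10^{-4}$ requires $\Delta_e\sim3\times10^4\,\Gamma_e$. Light shifts, including those of each tone on the other transition, must be compensated through the laser phases. Hyperpolarizability and higher multipoles change $V_\pm$ and $\lambda$ slightly. Equations~\eqref{Eq:pulses} and \eqref{Eq:main} do not rely on the form of $V$ and can be used with the measured values.

\section{Conclusions and outlook}
\label{Sec:outlook}

We have constructed a controlled-phase gate between an ion and an atom from two spin-dependent kicks and two simultaneous, unchirped laser pulses. The pulses produce a gate phase of $\pi$ while all four qubit channels exchange the same momentum with the motion. For given positions of the ion, no drive of the atom achieves this with less time in the Rydberg level.

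The exact pulse solution also provided a trial wave function for the moving particles, and with it an error bound in terms of Gaussian averages. For $^{135}$Ba$^+$ and $^{87}$Rb the gate takes $2\,\us$, and its process infidelity is below $3.7\times10^{-4}$ with micromotion, recoil and Rydberg decay included. Both numbers are smaller than those reported for the gates of Refs.~\cite{Doerk,Secker,Mudli}. The particles stay more than a micrometer apart, so scattering lengths, spin exchange and charge transfer play no role. The collisional gate keeps the advantage of needing neither Rydberg lasers nor a spin-dependent force.

The laser pulses occupy only a tenth of the gate time. The rest is spent moving the ion, so a lighter ion or a stronger force would shorten the gate and reduce its exposure to field noise. It would also be useful to cancel the second-order dependence on the distance, for which sequences of several hyperbolic-secant pulses are a natural candidate. That would allow a smaller displacement of the ion at the same fidelity.

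\begin{thebibliography}{99}
\bibitem{Tomza} M. Tomza, K. Jachymski, R. Gerritsma, A. Negretti, T. Calarco, Z. Idziaszek, and P. S. Julienne, Rev. Mod. Phys. \textbf{91}, 035001 (2019).
\bibitem{Kotochigova} S. Kotochigova, S. Gupta, and B. B. Blinov, arXiv:2501.04223.
\bibitem{Doerk} H. Doerk, Z. Idziaszek, and T. Calarco, Phys. Rev. A \textbf{81}, 012708 (2010); arXiv:0906.3779.
\bibitem{Nguyen} L. H. Nguy\^en, A. Kalev, M. D. Barrett, and B.-G. Englert, Phys. Rev. A \textbf{85}, 052718 (2012).
\bibitem{Engel} F. Engel \emph{et al.}, Phys. Rev. Lett. \textbf{121}, 193401 (2018).
\bibitem{Secker} T. Secker, R. Gerritsma, A. W. Glaetzle, and A. Negretti, Phys. Rev. A \textbf{94}, 013420 (2016).
\bibitem{Mudli} S. Mudli and B. Deb, arXiv:2602.19222.
\bibitem{Hasson} A. Hasson, G. Dekel, E. Shahar, N. Akerman, and R. Ozeri, arXiv:2607.20998.
\bibitem{CiracZoller} J. I. Cirac and P. Zoller, Nature \textbf{404}, 579 (2000).
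\bibitem{GarciaRipoll} J. J. Garc\'ia-Ripoll, P. Zoller, and J. I. Cirac, Phys. Rev. Lett. \textbf{91}, 157901 (2003).
\bibitem{RosenZener} N. Rosen and C. Zener, Phys. Rev. \textbf{40}, 502 (1932).
\bibitem{McCallHahn} S. L. McCall and E. L. Hahn, Phys. Rev. Lett. \textbf{18}, 908 (1967).
\bibitem{Economou} S. E. Economou, L. J. Sham, Y. Wu, and D. G. Steel, Phys. Rev. B \textbf{74}, 205415 (2006).
\bibitem{Barron} G. S. Barron, F. A. Calderon-Vargas, J. Long, D. Pappas, and S. E. Economou, arXiv:1903.00969.
\bibitem{Roos} I. Roos and K. M{\o}lmer, Phys. Rev. A \textbf{69}, 022321 (2004).
\bibitem{Tordrup} K. Tordrup and K. M{\o}lmer, arXiv:quant-ph/0609171.
\bibitem{Fromonteil} C. Fromonteil, D. Bluvstein, and H. Pichler, PRX Quantum \textbf{4}, 020335 (2023).
\bibitem{Bataille} E. Bataille, G. Nomura, and M. Endres, arXiv:2608.27426.
\bibitem{Jia} Z. Jia, Y. Yu, X. Hu, L. Li, J. Zheng, C. Monroe, and J. P. Covey, arXiv:2608.26446.
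\bibitem{Wesenberg} J. H. Wesenberg, K. M{\o}lmer, L. Rippe, and S. Kr\"oll, Phys. Rev. A \textbf{75}, 012304 (2007).
\bibitem{Doultsinos} G. Doultsinos, A. Delakouras, and D. Petrosyan, arXiv:2512.13379.
\bibitem{OSullivan} M. S. O'Sullivan and B. P. Stoicheff, Phys. Rev. A \textbf{31}, 2718 (1985).
\bibitem{Beterov} I. I. Beterov, I. I. Ryabtsev, D. B. Tretyakov, and V. M. Entin, Phys. Rev. A \textbf{79}, 052504 (2009).
\bibitem{Poulsen} G. Poulsen, Y. Miroshnychenko, and M. Drewsen, Phys. Rev. A \textbf{86}, 051402(R) (2012).
\bibitem{Johnson} K. G. Johnson, J. D. Wong-Campos, B. Neyenhuis, J. Mizrahi, and C. Monroe, Nat. Commun. \textbf{8}, 697 (2017).
\bibitem{Huber} B. Huber \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 243001 (2011).
\end{thebibliography}

\end{document}
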